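\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathcal O}
\newcommand{\sG}{\mathcal G}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Del Pezzo surfaces as orbit spaces\\ in elliptic Springer theory}
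\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the work of Brieskorn, Grothendieck, Slodowy and Springer \cite{Sl}, a du Val singularity can be found, together with its deformations and their simultaneous resolution, inside the simple group that bears its name. Helmke and Slodowy \cite{HS1,HS2} discovered that simply elliptic singularities occur in a similar way inside the stack of principal bundles on an elliptic curve. Grojnowski and Shepherd-Barron \cite{GSB} supplied the resolution, and showed that for the exceptional groups the part of the subregular Springer fibre is played by a del Pezzo surface. This paper gives a short proof of their theorem.

The idea is that the surfaces are already visible over the semi-stable locus. The multiplicative group acts on the Springer resolution there, and the orbit spaces are del Pezzo surfaces with an elliptic curve removed. It is easy to put the curve back, and the whole resolution is then a line bundle over the result.

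A \emph{weak del Pezzo surface} is a smooth projective surface with $-K$ nef and big. A family of surfaces is \emph{semi-stable} if it is flat and its fibres are reduced, with smooth components that cross normally.

\begin{definition}[\cite{GSB}]
Let $Z\to V$ be a flat family of normal Gorenstein surfaces. A \emph{simultaneous log resolution} of it consists of a proper, dominant, generically finite morphism $L\to V$ and a proper birational morphism $Z'\to Z\times_VL$, such that $Z'$ is smooth, $Z'\to L$ is semi-stable and $\omega_{Z'/L}$ is the pull-back of $\omega_{Z/V}$. It is of \emph{type II} if each du Val fibre is replaced by its minimal resolution, and each simply elliptic fibre by its minimal resolution with a weak del Pezzo surface attached along the exceptional elliptic curve.
\end{definition}

The theorem concerns the following objects.

\smallskip\noindent(1) The split simply connected group $G$ of type $E_l$, where $5\le l\le8$ and $E_5=D_5$. We fix $T\subset B\subset G$, write $P,\Phi,W,h$ for the weight lattice, roots, Weyl group and Coxeter number, and put $d=9-l$.

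\smallskip\noindent(2) The universal elliptic curve $E$ over the moduli stack $S=\mathcal M_{Ell}$, taken over $\Z$. Products are relative to $S$.

\smallskip\noindent(3) The stack $\sG$ of $G$-bundles on $E$, its semi-stable locus $\sG^{ss}$, the stack $\tG^{ss}$ of $B$-bundles of degree zero, and the relative compactification $\tG\to\sG$ of $\tG^{ss}$ by stable maps.

\smallskip\noindent(4) The abelian scheme $Y=\Hom(P,E)$ and Looijenga's anti-ample line bundle $L$ on it, with zero section $0_L$ and complement $L^\times$. Contracting $0_L$ gives a cone $\widehat Y$, whose geometric quotient is $V=[\widehat Y/W]$.

\smallskip\noindent(5) The subregular unstable bundle $\xi$, the base $Z$ of its miniversal deformation modulo translations, and the products $\tZ^{ss}=Z\times_\sG\tG^{ss}$ and $\tZ=Z\times_\sG\tG$.

\begin{theorem}\label{main}
The classifying morphism $\chi:Z\to V$ is flat, and there is a commutative square
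\[
\begin{CD}\tZ^-@>>>Z\\@VVV@VV{\chi}V\\L@>>>V\end{CD}
\]
in which $\tZ^-$ restricts to $\tZ^{ss}$ over $L^\times$. They have the following properties.
\begin{enumerate}
\item[(1)] The fibre of $\chi$ over the vertex is the cone over $E$ defined by $\sO(d[0])$. So it has a simply elliptic singularity of degree $d$.
\item[(2)] Over $\Z[1/d]$, $\chi$ is a miniversal deformation of this singularity.
\item[(3)] The square is a simultaneous log resolution of type II. It is smooth over $L^\times$, and the inverse image of $0_L$ is $D_0^-+D_1^-$, with $D_0^-\cap D_1^-\cong E\times Y$.
\item[(4)] The exceptional divisor $p:D_1^-\to Y$ is the restriction to $Y$ of the universal marked weak del Pezzo surface of degree $d$. Locally on $S$, $\tZ^-$ is the total space of $\omega_{D_1^-/Y}\otimes p^*L$.
\item[(5)] $\tZ$ is proper and birational over $Z\times_VL$ and semi-stable over $L$. The inverse image of $0_L$ is $D_0+D_1+Q$, where the fibres over $Y$ of $D_0\cap D_1$ and of $Q$ are copies of $E$ and of $\PP^1\times\PP^1$. Blowing down either ruling of $Q$ gives a semi-stable family $\tZ^+\to L$, and $\tZ^-$ is obtained from $\tZ^+$ by a sequence of flops, each centred in a smooth family of rational curves over $Y$.
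\end{enumerate}
\end{theorem}

Parts (1)--(4) are the main theorem of \cite{GSB}, stated at the end of their Section~7. Part (5) shows that our $\tZ^-$ is the same as theirs, and gives the further assertions of their Theorem~1.2. They omit the factor $p^*L$ in (4). It is trivial locally on $Y$, but Remark~\ref{twist} shows that it is needed globally.

The existing proofs work downwards from $\tZ$. In \cite{GSB} its boundary is determined by intersection theory and then contracted and flopped, and the singularity is recognized from its resolution. That argument also draws on the classical Springer resolution (through uniformization), on the monodromy of simply elliptic singularities and on the simple connectedness of $\mathcal M_{Ell}$. Davis \cite{D1,D2} constructs the resolution of the whole of $\sG$, for every simple group, and computes the boundary over each subregular slice by means of Bruhat cells. This gives finer information than we obtain.

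We work upwards from $Z$ and need none of these tools. The crucial observation is that the weights of $\Gm$ on $Z$ and on $V$ have the same sum. This identifies the singularity (Proposition~\ref{cone}) and makes the orbit spaces del Pezzo surfaces (Theorem~\ref{resolution}). The negativity of $L$ then determines their periods (Proposition~\ref{period}). Stable maps and flops appear only in the last section, which proves (5) and is not used before.

Several ingredients are borrowed. The slices, their weights and Theorem~\ref{section} are due to Friedman and Morgan \cite{FM1} and to Helmke and Slodowy. For the semi-stable resolution see also \cite{BN}. Proposition~\ref{descent} is a case of Davis' Chevalley theorem \cite{D1}, and the use of the determinant of cohomology comes from \cite{FM1}. We prove what we need of these results. Compactifying a graded deformation by a curve at infinity is Pinkham's method \cite{P}, which Looijenga \cite{L2} and M\'erindol \cite{M} applied to these singularities. That $\tZ^-$ is a line bundle is one of the last conclusions of \cite{GSB}; here it is the definition. The use of Lemma~\ref{crepant}, the comparison of weights in Section~\ref{deformations} and the analysis of $Q$ also follow ideas of \cite{GSB}.

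\section{Two slices}

We identify roots with coroots, so that $(\alpha,\alpha)=2$. The nodes $1,3,4,5,\dots,l$ of the Dynkin diagram form a chain, and $2$ is joined to $4$. Let $P_j\supset B$ be the maximal parabolic subgroup belonging to the node $j$, and $\rho_j$ the Weyl module of highest weight $\varpi_j$. A reduction of a $G$-bundle $\Xi$ to $P_j$ gives a line sub-bundle of $\Xi(\rho_j)$, whose degree we call the degree of the reduction. So $\Xi$ is unstable when it has such a reduction of positive degree.

The following standard facts hold for an elliptic curve over an algebraically closed field of any characteristic.
\begin{enumerate}
\item[(a)] An unstable bundle has a parabolic reduction whose Levi bundle is semi-stable, of non-zero dominant slope \cite{Be}.
\item[(b)] A semi-stable bundle under a reductive group induces a semi-stable vector bundle in any representation where the connected centre acts by a character \cite{RR,Su}.
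\item[(c)] For coprime rank and degree $e$, semi-stable vector bundles are stable, and the determinant identifies their moduli space with $\Pic^e(E)$ \cite{At}.
\item[(d)] $\sG$ is smooth and connected, of dimension $0$.
\end{enumerate}
Write the sum of the roots in the unipotent radical of $P_j$ as $m_j\varpi_j$; then $m_j\ge2$. By Riemann--Roch the stack of $P_j$-bundles of degree $n$ has dimension $-nm_j$. In particular the unstable locus in $\sG$ has codimension at least $2$.

The Levi subgroups of $P_4$ and $P_5$ are
\begin{align*}
\Lambda_4&=\{(a,b,c)\in GL_2\times GL_3\times GL_{l-3}:\det a=\det b=\det c\},&\varpi_4&=\det c,\\
\Lambda_5&=\{(a,b)\in GL_5\times GL_{l-4}:\det a=(\det b)^2\},&\varpi_5&=\det b.
\end{align*}
For $r=4,5$ let $\lambda_r$ be the semi-stable $\Lambda_r$-bundle with $\varpi_r(\lambda_r)\cong\sO([0])$ on each fibre. The stable vector bundles involved are iterated extensions of $\sO$ and $\sO([0])$, and their determinants can be matched by twisting with line bundles from $S$. So $\lambda_5$ exists over $S$. We need $\lambda_4$ only locally on $S$. The $G$-bundles induced by $\lambda_4$ and $\lambda_5$ are the regular and subregular unstable bundles $\eta$ and $\xi$ of \cite{HS1}.

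Let $Z_r$ classify bundles under the opposite parabolic $P_r^-$ together with an identification of the Levi bundle with $\lambda_r$. Write $\Xi_z$ for the $G$-bundle given by $z\in Z_r$, and $0$ for the split bundle. The slice $Z$ of the introduction is $Z_5$.

Grade $\fg=\bigoplus\fg_i$ by the coefficient of $\alpha_r$. By (b), $\lambda_r(\fg_i)$ is semi-stable, of degree $n_i=i\dim\fg_i/(\varpi_r,\varpi_r)$. We write $v_i$ for $n_i$ when $r=4$ and $z_i$ when $r=5$. Counting roots gives this table.
\[
\begin{array}{c|l|l}
&v_1,v_2,\dots&z_1,z_2,\dots\\\hline
E_8&1,2,2,2,1,1&2,3,3,2,1\\
E_7&2,3,2,1&4,4,2\\
E_6&3,3,1&6,3\\
D_5&4,2&8
\end{array}
\]
From it we read off that
\begin{equation}\label{sums}
\sum v_i=l+1,\qquad\sum z_i=l+3,\qquad\sum iv_i=\sum iz_i=h,\qquad z_1-v_1=d.
\end{equation}
Let $\Gm$ act on $Z_r$ through the cocharacter $-\varpi_r$ of the adjoint group.

\begin{lemma}\label{slice}
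Locally on $S$, $Z_r$ is an affine space of dimension $m_r$, on which the weight $i\ge1$ has multiplicity $n_i$. The morphism $Z_r\times E\to\sG$, given by translating the bundles $\Xi_z$, is flat, and is smooth if $r=5$.
\end{lemma}
\begin{proof}
The unipotent radical of $P_r^-$ is filtered with quotients $\fg_{-i}$, and $\lambda_r(\fg_{-i})$ has no sections. So $Z_r$ is a tower of torsors under the vector bundles $H^1(\lambda_r(\fg_{-i}))$, and these split equivariantly over an affine base.

By (c), the stack of semi-stable $\Lambda_r$-bundles of degree $1$ is a gerbe over $\Pic^1(E)\cong E$, banded by the centre of $\Lambda_r$. The translates of $\lambda_r$ form a section of the gerbe. This section is flat, and it is smooth if $r=5$, since the centre is then $\Gm$. Pull it back to the stack of $P_r^-$-bundles. The map from there to $\sG$ is smooth because $H^1(\lambda_r(\fg_i))=0$ for $i>0$.
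\end{proof}

\begin{lemma}\label{bound}
Let $z$ be a geometric point of $Z_r$.
\begin{enumerate}
\item[(1)] If a reduction of $\Xi_z$ to $P_j$ has positive degree, then the degree is $1$ and $j\in\{4,r\}$.
\item[(2)] If moreover $j=r$, then $z=0$ and the reduction is induced by $\lambda_r$.
\item[(3)] If $z\ne0$ and $\Xi_z$ is unstable, then $r=5$ and $\Xi_z$ is a translate of $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The slope of $\lambda_r$ is $\mu=\varpi_r/(\varpi_r,\varpi_r)$. By (b), $\Xi_z(\rho_j)$ is filtered by semi-stable bundles of slope at most $(\varpi_j,\mu)$, which is the coefficient of $\alpha_j$ in $\mu$. Now $\mu-\alpha_r$ is the sum of the fundamental weights of the derived group of $\Lambda_r$ at the nodes adjacent to $r$. In type $A$, the weight at an end node has all its coefficients less than $1$. The only other case is $r=5$ and the node $4$ in the chain $1,3,4,2$, where the coefficients are $\frac25,\frac45,\frac65,\frac35$. This proves (1).

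By flatness, the locus in $Z_r\times E$ of bundles with a $P_r$-reduction of degree $1$ has codimension at least $m_r$. It is stable under $\Gm$ and $E$, so it is $\{0\}\times E$. In $\Xi_0(\rho_r)$ the highest weight line has degree $1$ and the other summands have smaller slope. This proves (2).

In (3), it follows that $r=5$ and that the reduction (a) is to $P_4$ and has degree $1$. Its Levi bundle is a translate of $\lambda_4$, by (c), and it splits because $H^1(\lambda_4(\fg_i))=0$ for $i>0$.
\end{proof}

\section{The classifying morphism}

Identify $E$ with $\Pic^0(E)$. A root $\alpha$ is primitive in $P$, so $Y_\alpha=\{y:y(\alpha)=0\}$ is an abelian subscheme of codimension $1$. Let $Y^{reg}$ be the complement of these divisors.

We recall $L$. Pulling back the Poincar\'e bundle by pairs of weights gives a $W$-equivariant homomorphism from $\mathrm{Sym}^2P$ to the group of line bundles on $Y$ rigidified at the origin. Up to a twist from $S$, $L^{-1}$ is the image of the quadratic form $\frac12(x,x)$. It is $W$-linearized, with trivial action at the origin, so the reflection $s_\alpha$ acts trivially on $L|_{Y_\alpha}$. Since $\sum_{\alpha>0}(\alpha,x)^2=h(x,x)$ we have, locally on $S$,
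\begin{equation}\label{theta}
L^{2h}\cong\sO_Y\Bigl(-\sum_{\alpha\in\Phi}Y_\alpha\Bigr).
\end{equation}
The cone $V$ is the spectrum over $S$ of $\bigoplus_nH^0(Y,L^{-n})^W$, so it is normal.

Let $\nu:\tG^{ss}\to\sG^{ss}$ and $\pi:\tG^{ss}\to Y$ send a $B$-bundle to its associated $G$-bundle and $T$-bundle. The first is semi-stable because each $\Xi(\rho_j)$ is filtered by line bundles of degree zero.

\begin{lemma}\label{springer}
\begin{enumerate}
\item[(1)] $\pi$ is smooth, and $\nu$ is proper and surjective.
\item[(2)] Locally on $S$, the relative canonical bundle of $\nu$ is pulled back from $Y$, and $\nu^*\det R\Gamma(\ad\Xi)\cong\pi^*L^{2h}$.
\item[(3)] $\pi$ takes finitely many values on each fibre of $\nu$. Over a dense open substack of $\sG^{ss}$, whose inverse image is $\pi^{-1}(Y^{reg})$, $\nu$ is a $W$-torsor and $\pi$ is equivariant.
\end{enumerate}
\end{lemma}
\begin{proof}
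The obstructions to smoothness of $\pi$ lie in $H^2$ of a curve. Line sub-bundles of degree zero in the $\Xi(\rho_j)$ specialize to subsheaves of degree zero, and these are saturated if the limit of $\Xi$ is semi-stable. So $\nu$ is proper.

The relative tangent complex of $\nu$ is the cohomology of the bundle associated to $\fg/\mathfrak b$. Both this bundle and $\ad\Xi$ are filtered by trivial line bundles and the line bundles $y(\alpha)$, and $\det R\Gamma(y(\alpha))=\pi^*\sO(-Y_\alpha)$ locally on $S$. With \eqref{theta} this gives (2). It also shows that $\nu$ is \'etale over $Y^{reg}$, so dominant, so surjective.

The $y(\alpha)$ are Jordan--H\"older factors of $\ad\Xi$. Hence $\Xi$ determines $y$ up to finitely many choices, and determines whether $y\in Y^{reg}$. If $y\in Y^{reg}$, then the $y(\alpha)$ have no cohomology, so the $B$-bundle reduces uniquely to $T$, and $W$ permutes such reductions freely. The fibre of $\nu$ is then finite, so it is fixed by $T\subset\Aut\Xi$. A $T$-fixed section of $\Xi/B$ is one of the $\#W$ obvious ones.
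\end{proof}

\begin{proposition}\label{descent}
There is a line bundle $M$ on $\sG$ with $\nu^*M\cong\pi^*L$. The map $\pi^*L^\times\to L^\times\to V$ descends and extends to a morphism $M^\times\to V$ that commutes with scalars.
\end{proposition}
\begin{proof}
Let $\sG'\to\sG^{ss}$ be the finite part of the Stein factorization of $\nu$. By Lemma~\ref{springer} it is the normalization of $\sG^{ss}$ in a $W$-torsor, and $\pi$ factors through an equivariant morphism $\sG'\to Y$.

A point of codimension $1$ in $\sG'$ is also such a point of $\tG^{ss}$. As $\pi$ is flat, it maps either into $Y^{reg}$ or to the generic point of some $Y_\alpha$. In the first case its inertia group in $W$ is trivial. In the second its residue characteristic is zero and its inertia group lies in $\{1,s_\alpha\}$, so acts trivially on the fibre of $L$. Hence the pull-back of $L$ to $\sG'$ is generated in codimension $1$ by invariant sections.

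These sections form a reflexive sheaf of rank $1$ on the regular stack $\sG^{ss}$. This is a line bundle $M$, and $M$ and $L$ have the same pull-back to $\sG'$. The map to $V$ is $W$-invariant, so it descends to $M^\times$. Both $M$ and the map extend across the unstable locus, since this has codimension at least $2$ and $V$ is affine over $S$.
\end{proof}

This construction can be made on any smooth chart. On the chart $Z\times E$ it is pulled back from $Z$, because translations act trivially on $Y$.

The restriction of $M$ to $Z_r$ comes from $S$. We twist $L$, once and for all, so that $M$ is trivial on $Z$. On $Z_4$ we trivialize it locally on $S$. We obtain morphisms $\chi_r:Z_r\to V$, which send no semi-stable point to the vertex, and a morphism $\tZ^{ss}\to L^\times$ that lifts $\pi$ and covers $\chi=\chi_5$.

\begin{lemma}\label{weightone}
These morphisms are $\Gm$-equivariant, and $\tZ^{ss}\to L^\times$ is smooth.
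\end{lemma}
\begin{proof}
Work locally on $S$. By Lemma~\ref{springer}(2), $M^{2h}$ and $\det R\Gamma(\ad\Xi)$ have the same pull-back to $\tG^{ss}$. Taking norms shows that they differ by a torsion line bundle. The cocharacter $-\varpi_r$ acts on $\det R\Gamma(\ad\Xi_0)$ with weight $-2\sum in_i=-2h$. So it acts on the fibre of $M$ at $\Xi_0$ with weight $-1$, and this is the equivariance claimed. (Strictly, one uses a multiple of $\varpi_r$ that is a cocharacter of $T$.)

By Lemmas \ref{slice} and \ref{springer}, $\tZ^{ss}$ is smooth over $Y$. It maps equivariantly to the $\Gm$-torsor $L^\times$, so it is smooth over $L^\times$.
\end{proof}

\begin{lemma}\label{graded}
Let $a$ be an equivariant morphism between affine spaces over a field on which $\Gm$ acts with the same positive weights. If $a^{-1}(0)=\{0\}$ as a set, then $a$ is an isomorphism.
\end{lemma}
\begin{proof}
By the graded Nakayama lemma $a$ is finite. So it is surjective, and $a^*$ is an injection of graded rings with the same Hilbert series.
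\end{proof}

Looijenga's theorem \cite{L1,FM1} states that, for a complex elliptic curve, $V$ is an affine space whose weights are $1$ and the coefficients of the highest root. These weights have the multiplicities $v_i$.

\begin{theorem}\label{section}
$\chi_4:Z_4\to V$ is an isomorphism.
\end{theorem}
\begin{proof}
By Lemma~\ref{bound} only $0$ maps to the vertex, so $\chi_4$ is finite. By Looijenga's theorem and Lemma~\ref{graded} it is an isomorphism over the generic point of $S$. Since $V$ is normal, it is an isomorphism.
\end{proof}

\section{The singularity and its resolution}

Write $X_v$ for the fibre of $\chi$ over $v\in V$, and $X_0$ for the fibre over the vertex. Locally on $S$, the quotient of the volume forms on $Z$ and $V$ is a generator $\Omega$ of $\omega_{Z/V}$. By \eqref{sums}, \emph{$\Omega$ is $\Gm$-invariant}.

\begin{proposition}\label{cone}
\begin{enumerate}
\item[(1)] $X_0$ is the unstable locus in $Z$, and $\chi$ is smooth along $X_0-\{0\}$. The morphism $\chi$ is flat, and its fibres are normal complete intersection surfaces.
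\item[(2)] $\Gm$ acts freely on $X_0-\{0\}$. The quotient is a smooth curve $A$ of genus $1$ over $S$, and $X_0$ is the cone over $A$ defined by a line bundle $\sO_A(1)$ of degree $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every point of $X_0$ is unstable. Let $z\ne0$ be unstable. By Lemma~\ref{bound} some point $(z,x)\in Z\times E$ represents $\eta$. By Theorem~\ref{section} the morphism $M^\times\to V$ sends the points above $\eta$ to the vertex, and has a section through one of them, so it is smooth at them. On the chart $Z\times E\times\Gm$ it is $(z,x,c)\mapsto c\chi(z)$. Hence $\chi(z)=0$ and $\chi$ is smooth at $z$.

So $X_0$ has relative dimension $2$. By homogeneity every fibre has dimension $2$, and the critical locus of $\chi$ is finite over $V$. This proves (1).

For (2), work over a geometric point of $S$, and let $R$ be the graded coordinate ring of $X_0$. It is a normal domain, and $\dim R_1=z_1-v_1=d$ because the components of $\chi$ form a regular sequence. Let $\mu_n$ be the stabilizer of a point $z\ne0$ of $X_0$. It acts trivially on the tangent line to the orbit. It also acts trivially on $\bigwedge^2T_zX_0$, since $\Omega$ is invariant. Being linearly reductive, it acts trivially on $T_zX_0$, and so on $X_0$. As $R_1\ne0$, we get $n=1$.

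Therefore $A$ is a smooth projective curve and, by normality, $R=\bigoplus H^0(A,\sO_A(n))$. Contracting $\Omega$ with the Euler vector field gives a nowhere vanishing $1$-form on $A$. So $A$ has genus $1$, and $\deg\sO_A(1)=\dim R_1=d$.
\end{proof}

Put $X=Z\times_VL$. It is flat over $L$ with normal fibres, and connected, so it is normal and irreducible. Let $X^\circ$ be its part over $L^\times$, and $X^{sm}$ the locus where it is smooth over $L$. By the proposition,
\[
X^*:=X-(\{0\}\times0_L)=X^\circ\cup X^{sm}.
\]
Call a birational morphism to $X$ \emph{crepant} if $\Omega$ pulls back to a generator of the relative canonical bundle over $L$.

\begin{lemma}\label{crepant}
A proper birational morphism between smooth spaces is an isomorphism if it preserves the canonical bundle.
\end{lemma}
\begin{proof}
Its Jacobian is a unit, so it is \'etale.
\end{proof}

\begin{lemma}\label{glue}
The morphism $f:\tZ^{ss}\to X^\circ$ is proper, birational and crepant. So it is an isomorphism over $X^\circ\cap X^{sm}$.
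\end{lemma}
\begin{proof}
It is proper because $\nu$ is proper and $X^\circ$ lies over the semi-stable locus. Over a dense open subset of $V$ it is a map of $W$-torsors over an open subset of $Z$. As $\tZ^{ss}$ is smooth over $L$, it follows that $f$ is birational.

By Lemma~\ref{springer}(2), $\omega_{\tZ^{ss}/L}$ has a generator locally on $Y$. The ratio of $f^*\Omega$ to this generator is a unit wherever $f$ is an isomorphism, and so outside a subset of codimension $2$ in the normal space $X^\circ$. Hence it is a unit everywhere.
\end{proof}

We can now make the construction. Glue along $X^\circ\cap X^{sm}$ to form
\[
\tX^*=\tZ^{ss}\cup X^{sm}.
\]
This is smooth over $L$, and is proper, birational and crepant over $X^*$. The group $\Gm$ acts freely on $L^\times$ and on $X_0-\{0\}$, so on $X^*$. The quotient $X^*/\Gm$ is the $\mathrm{Proj}$ of the graded $\sO_Y$-algebra of functions on $X$. So
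\[
D=\tX^*/\Gm
\]
exists, and $p:D\to Y$ is smooth and proper. It contains $A\times Y$ as a divisor, whose complement is $\tZ^{ss}/\Gm$.

\begin{definition}
$\tZ^-$ is the total space of the line bundle $N$ on $D$ for which $N^\times=\tX^*$.
\end{definition}

\begin{theorem}\label{resolution}
The fibres of $p$ are weak del Pezzo surfaces of degree $d$, and $\tZ^-$ is a simultaneous log resolution of $\chi$ of type II. The inverse image of $0_L$ is the sum of $D_0^-=N|_{A\times Y}$ and the zero section $D_1^-=D$. Locally on $S$,
\[
\omega_{D/Y}\cong\sO(-A\times Y)\qquad\text{and}\qquad N\cong\omega_{D/Y}\otimes p^*L.
\]
\end{theorem}
\begin{proof}
The functions on $X$ have non-negative weights, so $\tX^*\to X$ extends to $\tZ^-$. The map $\tZ^-\to D\times_YX$ is finite, since only the zero section goes to $\{0\}\times0_L$. So $\tZ^-\to X$ is proper and birational.

The map $\tZ^-\to L$ is a homomorphism $N\to p^*L$. It vanishes exactly on $A\times Y$, and to order $1$, because $\tX^*\to L$ is smooth. So $N=p^*L(-A\times Y)$. Let $t$ and $u$ be local fibre coordinates on $L$ and $N$, and $x_1,x_2$ local coordinates on $D$ over $Y$. Near $A\times Y$ we may take $t=ux_1$, and elsewhere $t=u$. Hence $\tZ^-\to L$ is semi-stable, with the stated components over $0_L$. Since $N|_{A\times Y}$ is the pull-back of $\sO_A(-1)$, the fibres of $D_0^-$ are minimal resolutions of $X_0$.

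The form $\Omega\wedge dt$ generates $\omega_{\tX^*/Y}$ and has weight $1$. So it equals $g\,du\wedge dx_1\wedge dx_2$ with $g$ a unit on $D$, and it extends to a generator of $\omega_{\tZ^-/Y}$. That is, $\tZ^-\to X$ is crepant, and $\omega_{\tZ^-/Y}$ is the pull-back of $L^{-1}$ locally on $S$. Adjunction along the zero section gives $\omega_{D/Y}\cong N\otimes p^*L^{-1}=\sO(-A\times Y)$.

The fibres $D_y$ are connected, since $D$ is irreducible and $A\times Y$ gives a section of its \'etale Stein factorization over $Y$. On $D_y$ the irreducible curve $A$ is anticanonical, with $A^2=\deg\sO_A(1)=d$. So $D_y$ is a weak del Pezzo surface of degree $d$.

Finally, a fibre of $\tZ^-$ over $L^\times$ is a copy of some $D_y-A$. It resolves the corresponding normal surface $X_v$ and has trivial canonical class. So $X_v$ has du Val singularities for every $v\ne0$, and the resolution is minimal.
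\end{proof}

\begin{remark}\label{twist}
For a geometric point $a$ of $A$, the restriction of $N$ to $\{a\}\times Y$ is trivial. So the normal bundle of $A\times Y$ in $D$ restricts to $L$ there, and $\omega_{D/Y}$ restricts to $L^{-1}$.
\end{remark}

\section{Periods and the universal surface}

Let $I$ be the lattice with orthogonal basis $e_0,\dots,e_l$, where $e_0^2=1$ and the other $e_i^2=-1$, and put $\kappa=3e_0-e_1-\dots-e_l$. The \emph{roots} of $I$ are the vectors of square $-2$ in $\kappa^\perp$. They form a system of type $E_l$, with simple roots $e_0-e_1-e_2-e_3$ and $e_i-e_{i+1}$ for $1\le i<l$. Its root lattice is $\kappa^\perp$, its weight lattice is $I/\Z\kappa$ and its Weyl group is $\Aut(I,\kappa)$ \cite{De,FM2}.

A \emph{marking} of a weak del Pezzo surface of degree $d$ is an isometry from $I$ to its Picard group that takes $\kappa$ to $-K$. A \emph{marked surface} has in addition an embedding of $E$ as an anticanonical curve, with $\kappa|_E\cong\sO(d[0])$. Its \emph{period} $y\in\Hom(I/\Z\kappa,E)$ is defined by
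\begin{equation}\label{periodformula}
m|_E\cong y(m)\otimes\sO((m\cdot\kappa)[0])\qquad(m\in I).
\end{equation}
Identify $I/\Z\kappa$ with $P$ so that simple roots correspond. The next lemma, which is well known \cite{De,M,FM2}, shows that the period identifies $Y$ with the open substack of marked surfaces on which every effective root is positive. This is the copy of $Y$ meant in Theorem~\ref{main}(4). The identification with $P$ is unique up to a symmetry of the Dynkin diagram, and the proof below selects one.

\begin{lemma}\label{classical}
Consider a family of weak del Pezzo surfaces, with a marking and a smooth anticanonical curve $A$.
\begin{enumerate}
\item[(1)] On any fibre, a root $\delta$ is trivial on $A$ if and only if $\delta$ or $-\delta$ is effective.
\item[(2)] If all effective roots on all fibres are positive, then the family is obtained by embedding $A$ in a $\PP^2$-bundle by $e_0|_A$ and blowing up in turn the points $e_1|_A,\dots,e_l|_A$ of $A$.
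\end{enumerate}
\end{lemma}
\begin{proof}
An effective root is disjoint from $A$. If neither $\delta$ nor $-\delta$ is effective, then by Riemann--Roch and duality neither $\delta$ nor $\delta+K$ has cohomology, so $\delta|_A$ has none. This proves (1).

In (2), the effective class $e_l$ is non-negative on positive roots, so on $(-2)$-curves. Hence it is negative on some $(-1)$-curve $C$. Then $e_l-C$ is supported on $(-2)$-curves and has non-negative square, so it is zero. Contract this family of curves and repeat with $e_{l-1},\dots,e_1$.
\end{proof}

We first work over a geometric generic point of $S$. There the characteristic is zero and $\mathrm{End}(E)=\Z$, so that $\Hom(Y,E)=P$. Put $J=\Pic^0(A)$.

\begin{proposition}\label{period}
Over this point the family $D\to Y$ has a marking. Given one, there are isomorphisms $\iota:E\to J$ and $\theta:\kappa^\perp\to\Z\Phi$, the second taking roots to roots, such that
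\[
\delta|_{A\times\{y\}}=\iota\bigl(y(\theta\delta)\bigr)\qquad(\delta\in\kappa^\perp,\ y\in Y).
\]
The pair $(\iota,\theta)$ is unique up to sign.
\end{proposition}
\begin{proof}
Note first that $D_y$ has no effective root if $y\in Y^{reg}$. Indeed $D_y-A$ is then quasi-finite over the affine space $Z$, by Lemma~\ref{springer}(3).

The markings of the fibres form an \'etale torsor over $Y$ under $\Aut(I,\kappa)$. Let $Y'$ be a connected component of it, with Galois group $\Gamma$. Then $Y'$ is an abelian variety on which $\Gamma$ acts by translations. Restriction to $A$ gives a $\Gamma$-equivariant morphism
\[
\psi:Y'\to\Hom(\kappa^\perp,J)
\]
between abelian varieties of dimension $l$.

We claim that $\psi$ is surjective. If not, it contracts a complete curve $C$ through a point above $Y^{reg}$. The class $\kappa|_A=\sO_A(1)$ is constant, so the restrictions to $A$ of all classes in $I$ are constant along $C$. By Lemma~\ref{classical}(1) no fibre over $C$ has an effective root. By Lemma~\ref{classical}(2) the pair $(D,A\times Y)$ becomes a product over $C$. So the normal bundle of $A\times Y$ has degree zero on $\{a\}\times C$. But by Remark~\ref{twist} it is $L$ there, and $L$ is anti-ample. This proves the claim.

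It follows that $\Gamma$ acts on $\Hom(\kappa^\perp,J)$ by translations. It also fixes the origin and acts faithfully. So $\Gamma=1$ and $Y'=Y$.

For a root $\delta$, let $\psi_\delta:Y\to J$ be the corresponding component of $\psi$. It is surjective, so $\psi_\delta^{-1}(0)$ is a non-empty disjoint union of divisors. By Lemma~\ref{classical}(1) this set misses $Y^{reg}$, so each component is some $Y_\alpha$. Any two $Y_\alpha$ meet at the origin, so there is just one component. Therefore $\psi_\delta$ is a homomorphism with kernel $Y_\alpha$; that is, it is $\alpha:Y\to E$ followed by an isomorphism $E\to J$.

There are two such isomorphisms, $\pm\iota$. Define $\theta\delta=\iota^{-1}\psi_\delta\in\Hom(Y,E)=P$ for $\delta\in\kappa^\perp$. This map is additive, it is injective since $\psi$ is surjective, and it takes roots to roots. Both systems have the same number of roots, so it is an isomorphism between them.
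\end{proof}

Identify $\kappa^\perp$ with $\Z\Phi$ by $\theta$. On $D_0$, the fibre over the origin, exactly one of each pair $\pm\delta$ is effective. These roots form a positive system $\Phi^e$, since they are the ones that are positive on an ample class. In general $\delta$ or $-\delta$ is effective on $D_y$ exactly when $y\in Y_\delta$. The two conditions are closed and exclusive and $Y_\delta$ is connected, so every root that is effective on any fibre lies in $\Phi^e$.

\begin{lemma}\label{chamber}
$\Phi^e=\pm\Phi^+$.
\end{lemma}
\begin{proof}
A $B$-bundle defines, for each simple root $\alpha_i$, a $\PP^1$-bundle over $E$ with a section. If $y(\alpha_i)\ne0$, there is a unique second section disjoint from the first. Exchanging the two extends the action of the reflection $s_i$ on $\tZ^{ss}$ over $Y-Y_{\alpha_i}$. So $s_i$ acts on $D$ over $Y-Y_{\alpha_i}$, and gives isomorphisms $D_y\to D_{s_iy}$ that are the identity on $A$. By the proposition these act as $s_i$ on $\kappa^\perp$.

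Taking $y\in Y_\delta-Y_{\alpha_i}$, we see that $s_i$ preserves $\Phi^e-\{\pm\alpha_i\}$. So one of $\pm\alpha_i$ is simple in $\Phi^e$. The sign is the same at adjacent nodes, since distinct simple roots never make an acute angle.
\end{proof}

\begin{theorem}\label{universal}
There are an isomorphism $A\cong E$ over $S$, taking $\sO_A(1)$ to $\sO(d[0])$ locally on $S$, and a marking, that make $D\to Y$ the universal marked surface over $Y$.
\end{theorem}
\begin{proof}
Over the geometric generic point there is a unique marking for which $\Phi^e$ is the set of positive roots of $I$. By Lemma~\ref{chamber} there is then a unique $(\iota,\theta)$ that takes these to $\Phi^+$. Being unique, these data are defined over the generic point of $S$. They extend over $S$, because $Y$ and $S$ are normal, while markings and isomorphisms of elliptic curves are parametrized by finite schemes. The formula of Proposition~\ref{period} persists by continuity. A positive root $\delta$ is effective at the generic point of $Y_\delta$, so on all of $Y_\delta$. Hence no negative root is effective anywhere.

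Along the origin of $Y$, the class $e_l|_A$ has degree $1$ and so gives a section of $A$. Use this section and $\iota$ to identify $A$ with $E$. At the origin $\kappa^\perp$ is trivial on $A$, so $m|_A=\sO((m\cdot\kappa)[0])$ for all $m\in I$. In particular $\sO_A(1)=\sO(d[0])$.

The two sides of \eqref{periodformula} therefore differ by a homomorphism $Y\to E$ that depends additively on $m$. It vanishes for $m\in\kappa^\perp$ and for $m=\kappa$, so for all $m$, as $\Hom(Y,E)$ has no torsion. So the period of $D_y$ is $y$, and Lemma~\ref{classical}(2) applies.
\end{proof}

Together with Proposition~\ref{cone} and Theorem~\ref{resolution}, this proves parts (1), (3) and (4) of Theorem~\ref{main}.

\section{Deformations}\label{deformations}

Let $R$ be the graded coordinate ring of $X_0$ over a geometric point $s$ of $S$, and $T^1=\bigoplus T^1_n$ its space of first order deformations. We use two general results.
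\begin{enumerate}
\item[(a)] Since $R$ is normal with an isolated singularity, $T^1$ embeds in $H^1$ of the tangent bundle of $X_0-\{0\}$ \cite{Sc}.
\item[(b)] The miniversal deformation of $R$ has a $\Gm$-action, and every equivariant deformation is induced from it equivariantly \cite{P,Ri}.
\end{enumerate}
The stack $V$ is smooth over $\Z$, so part (2) of Theorem~\ref{main} amounts to the following statement.

\begin{proposition}
If the characteristic of $s$ does not divide $d$, then the Kodaira--Spencer map $T_sS\oplus V_s\to T^1$ of $\chi$ is bijective.
\end{proposition}
\begin{proof}
Let $0\to\sO_A\to\mathcal A\to T_A\to0$ be the Atiyah extension of $\sO_A(1)$. Then $\Der(R)_n=H^0(\mathcal A(n))$ and, by (a), $T^1_n\subset H^1(\mathcal A(n))$. As $T_A$ is trivial, $\Der(R)_n=0$ for $n<0$ and $T^1_n=0$ for $n>0$.

The coboundary $H^0(T_A)\to H^1(\sO_A)$ is multiplication by $d$, so $H^1(\mathcal A)\cong H^1(T_A)$. The composite $T_sS\to T^1_0\hookrightarrow H^1(T_A)$ is the Kodaira--Spencer map of $A\cong E$, which is bijective. So $T_sS\cong T^1_0$.

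For the negative part, use the exact sequence given by $d\chi$,
\[
0\to\Der(R)\to R\otimes Z_s\to R\otimes V_s\to T^1\to0,
\]
where a vector of weight $j$ has degree $-j$. We have $\dim R_0=1$ and $\dim R_n=dn$ for $n>0$. So, for $k\ge1$,
\[
\dim T^1_{-k}=v_k-z_k+d\sum_{j>k}(j-k)(v_j-z_j)=v_k,
\]
the last equality being read from the table. That is, $V_s$ and $T^1_{<0}$ have the same weights.

A complete intersection is unobstructed. So, by (b), the family $Z_s\to V_s$ is induced by an equivariant morphism $a:V_s\to T^1_{<0}$. Both $a$ and the isomorphism of families are polynomial, because all weights are positive. If $a(v)=0$, then $X_v\cong X_0$. This forces $v=0$, as the other fibres have du Val singularities. By Lemma~\ref{graded}, $a$ is an isomorphism, and its derivative is the Kodaira--Spencer map.
\end{proof}

\section{Comparison with stable maps}

It remains to prove part (5). We allow algebraic spaces, and use Artin's theorem \cite[\S6]{Ar} that a smooth divisor which is a $\PP^1$-bundle, with normal degree $-1$ on the fibres, can be blown down to give a smooth space.

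A point of $\tG$ is a bundle $\Xi$ with a stable map $C\to\Xi/B$. The curve $C$ consists of $E$, which maps to a section $\sigma$, and of rational tails, which map into fibres. The degree of $\sigma$, as a cocharacter, is the sum of the classes of the tails. If $\sigma$ has $T$-bundle $\tau$ and the tails have classes $b_i$ and lie over $x_i\in E$, then $y=\tau(-\sum b_i[x_i])$ extends $\pi$ to $\tG$.

The stack $\tG$ is proper over $\sG$. It is open in the stack of $B$-bundles on such curves $C$, and that is smooth over the product of $Y$ with the stack of the curves (compare \cite[\S2.1]{D1}). So $\tZ$ is smooth over $Y$, and its boundary $\tZ-\tZ^{ss}$ has normal crossings relative to $Y$, with one branch for each node of $C$.

By Lemma~\ref{bound}, at a boundary point the degree of $\sigma$ is $\alpha_4$, $\alpha_5$ or $\alpha_4+\alpha_5$. So the stable maps have no automorphisms, and the part of $C$ that a node separates from $E$ has one of these three classes. By stability each class occurs at most once. The boundary is therefore the union of three smooth divisors $D_0,D_1,Q$, belonging to the three classes in that order.

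On $D_1$ and $Q$ we have $z=0$, and $\sigma$ refines the reduction $\lambda_5$. A general point of $D_1$ is such a section together with a line of class $\alpha_5$. So $\Gm$, which acts through the centre of $\Lambda_5$, fixes $D_1$ pointwise.

\begin{lemma}\label{flags}
Let $\tau$ be a $T$-bundle of degree $\alpha_4+\alpha_5$ with $\varpi_5(\tau)\cong\sO([0])$. Then exactly one section of $\xi/B$ has $T$-bundle $\tau$.
\end{lemma}
\begin{proof}
The bundle $\lambda_5$ consists of stable bundles $F$, of rank $5$ and degree $2$, and $F'$, of rank $l-4$ and degree $1$. We seek complete flags in them whose graded pieces are given line bundles. These have degrees $(0,0,1,0,1)$ and $(0,\dots,0,1)$, and their products are $\det F$ and $\det F'$.

A line bundle of degree $0$ has one non-zero map, up to scalars, to a stable bundle of degree $1$. If the rank exceeds $1$, the image is a sub-bundle with stable quotient. By induction, the flag in any stable bundle of degree $1$ exists and is unique.

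The third member of a flag in $F$ is stable, so it is the stable bundle $F''$ of rank $3$ and degree $1$ with the prescribed determinant. Now $\dim\Hom(F'',F)=3\cdot2-5\cdot1=1$, and comparing slopes shows that a non-zero map embeds $F''$ as a sub-bundle with stable quotient. Apply the previous case to $F''$ and $F/F''$.
\end{proof}

\begin{proposition}\label{boundary}
$\tZ$ is proper and birational over $X$ and semi-stable over $L$, and $K_{\tZ/X}=Q$. The divisors $D_0,D_1,Q$ have connected fibres over $Y$. Those of $D_0$ are resolutions of $X_0$, those of $D_0\cap D_1$ are copies of $E$, and those of $Q$ are copies of $\PP^1\times\PP^1$ with normal bundle $\sO(-1,-1)$.
\end{proposition}
\begin{proof}
As $\tZ$ is normal and $X$ is finite over $Z\times Y$, $f$ extends to a proper birational morphism $\tZ\to X$. The boundary is the inverse image of $0_L$. From now on restrict to a geometric point $y\in Y$.

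The point $x_5$ that carries the class $\alpha_5$ is determined by $y(\varpi_5)\otimes\sO([x_5])\cong\sO([0])$. So, by Lemma~\ref{flags}, $\sigma$ is constant on $Q$. Thus $Q$ is the space of pointed stable curves of bidegree $(1,1)$ through a given point $(q_0,\ell_0)$ of the flag variety of $\PP^2$. Such a curve is $\{(q',\ell'):q'\in\ell,\ q\in\ell'\}$ for a line $\ell\ni q_0$ and a point $q\in\ell_0$. So $Q\cong\PP^1\times\PP^1$. The reducible curves form two opposite rulings, $\beta=Q\cap D_0$ and $\gamma=Q\cap D_1$.

Again by Lemma~\ref{flags}, a point of $D_0\cap D_1$ is determined by the point $x_4$ that carries the class $\alpha_4$, and $x_4$ is arbitrary. The value $x_4=x_5$ gives $\beta\cap\gamma$. So $D_0\cap D_1$ maps bijectively to $E$, and is a connected curve of genus $1$.

The boundary is connected, by Zariski's connectedness theorem. Each of $D_0,D_1$ meets the rest of it in a connected set, so each is connected. Hence $D_0$ is the strict transform of $X_0$ and has multiplicity $1$ in $\mathrm{div}(t)$. Also $K_{\tZ/X}$ is supported on $D_1+Q$. So Lemma~\ref{crepant}, applied over $X^{sm}$, shows that $D_0$ resolves $X_0$. The only irrational complete curve on a resolution of $X_0$ is $A\cong E$.

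Write $\mathrm{div}(t)=D_0+mD_1+nQ$. Computing on $Q$ gives $D_0\cdot\gamma=D_1\cdot\beta=1$ and $D_0\cdot\beta=D_1\cdot\gamma=0$. Intersecting with $\gamma$ gives $n=1$ and $Q\cdot\gamma=-1$. The normal bundle of $Q$ is, up to a constant line, the tangent line to the tail at its point of attachment. So it is preserved by the duality of $\PP^2$, which exchanges the rulings. Hence $Q\cdot\beta=-1$ and $m=1$. Finally, adjunction on $Q$ gives $K\cdot\beta=K\cdot\gamma=-1$, so $K_{\tZ/X}=Q$.
\end{proof}

Blow down either ruling of $Q$. The result $\tZ^+$ is crepant over $X$ and semi-stable over $L$, with boundary $D_0^++D_1^+$. (In \cite{GSB} the blow-down is also given a modular interpretation, which we do not use.) The next lemma will recognize the end of the flops. It is in the spirit of the theorems of Bia\l ynicki-Birula and of Bass and Haboush, and it holds after any \'etale base change on $Y$.

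\begin{lemma}\label{unique}
Let $Z'\to X$ be equivariant, proper, birational and crepant, with $Z'$ smooth over $Y$ and equal to $\tZ^{ss}$ over $L^\times$. Suppose that the inverse image of $\{0\}\times0_L$ is, as a set, a smooth connected divisor $D'$, fixed pointwise by $\Gm$, on which $t$ vanishes to order $1$. Then $Z'\cong\tZ^-$ over $X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{crepant}, $Z'-D'=\tX^*$. So there is an invariant morphism $q:Z'-D'\to D$. The normal bundle of $D'$ has weight $1$, so the weight decomposition identifies the formal neighbourhood of $D'$ with that of the zero section in this bundle.

Work locally on $Y$, and take $H$ very ample on $D$. Extend $q^*H$ to an equivariant line bundle on $Z'$, twisting by $D'$ so that the action along $D'$ is trivial. The sections of $H$ give invariant sections of this bundle, and on the formal neighbourhood they are pulled back from $D'$. Their base locus lies in $D'$, so it must be empty. Thus $q$ extends to $Z'$.

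The tautological section of $q^*N$ has weight $1$, so it extends too. This gives a proper birational morphism $Z'\to\tZ^-$ that preserves the canonical bundle. Apply Lemma~\ref{crepant}.
\end{proof}

\begin{proposition}
$\tZ^-$ is obtained from $\tZ^+$ by a sequence of flops, each centred in a smooth family of rational curves over $Y$.
\end{proposition}
\begin{proof}
On a fibre of $D_0^+$ the form $\Omega$ has a simple pole along the double curve and no zeros. So this fibre is obtained from the minimal resolution of $X_0$ by blowing up points on successive strict transforms of $A$.

A $(-1)$-curve on it meets the double curve once, and has normal bundle $\sO(-1)^{\oplus2}$ in the fibre of $\tZ^+$. So it deforms uniquely over an \'etale neighbourhood in $Y$, and can be flopped there. The flop contracts it on $D_0^+$ and blows up the corresponding point of $D_1^+$. It preserves semi-stability, crepancy and the $\Gm$-action. When no $(-1)$-curves remain, Lemma~\ref{unique} shows that we have reached $\tZ^-$.

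It remains to order the flops consistently over all of $Y$. Locally on $Y$, let $\epsilon_i\subset D_0^+$ be the total transforms of the exceptional curves, and $p_i$ the points where they meet $A\cong E$. Then $D$ is the blow-up of $D_1^+$ in the same points. So, by Theorem~\ref{universal}, $p_i=y(c_i)$ for mutually orthogonal classes $c_i\in I$ with $c_i^2=-1$ and $c_i\cdot\kappa=1$. The germ of $p_i$ determines $c_i$. Hence the $c_i$ label the $\epsilon_i$, which are therefore defined over all of $Y$.

We have $p_i=p_j$ exactly on $Y_{c_i-c_j}$, and there one of $\epsilon_i,\epsilon_j$ strictly contains the other. The two inclusions are closed conditions and $Y_{c_i-c_j}$ is connected. So the inclusion is everywhere the one that holds at $y=0$. At $y=0$ all the $p_i$ coincide, and the $\epsilon_i$ are totally ordered by inclusion. The smallest contains no other on any fibre, so it is a smooth family of $(-1)$-curves over $Y$. Flop it and repeat.
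\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
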